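\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\cell}[1]{\langle #1\rangle}

\title[Minimal models of Salvetti complexes]{Minimal models of Salvetti complexes of affine, conditional and toric oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Salvetti complex has the homotopy type of a minimal CW-complex in three settings, none of which assumes realizability: finitary affine oriented matroids, toric pseudoarrangements, and finite complexes of oriented matroids whose cells are restrictions of one oriented matroid. The last class contains all convex regions of oriented matroids and all lopsided sets. For finite affine oriented matroids we also construct an optimal acyclic matching of the Bj\"orner--Ziegler model. The main tool is the symmetry between real and imaginary parts, which replaces the orderings of the topes used in earlier work. Suitable orderings need not exist, and we show that linear extensions of the tope poset fail already for four planes in $\RR^3$.
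\end{abstract}

\maketitle

\section{Introduction}

A CW-complex is {\em minimal} if its cellular boundary maps vanish. For a finite complex this says that the numbers of cells are the Betti numbers. A space is called minimal if it is homotopy equivalent to such a complex. Dimca and Papadima \cite{DP} and Randell \cite{Ra} proved that complements of complex hyperplane arrangements are minimal, and Adiprasito \cite{Ad} extended this to $2$-arrangements. For complexified real arrangements, explicit minimal complexes were obtained from generic flags by Yoshinaga \cite{Yo} and by Salvetti and Settepanella \cite{SS}. The latter authors use acyclic matchings of the Salvetti complex \cite{Sa}.

The Salvetti complex is defined for every oriented matroid, so one may ask whether minimality is a combinatorial fact. Delucchi \cite{De} proposed to prove this by ordering the topes and cutting the complex into strata, one for each tope, each isomorphic to the face poset of a contraction. He also asked for an affine version \cite[Question 4.18]{De}. His stratification led to the minimality of complexified toric arrangements, proved by d'Antonio and Delucchi \cite{dAD}, and of locally finite real arrangements, proved by Lofano and Paolini \cite{LP}. Both results concern realizable objects. Delucchi and Knauer \cite{DK} introduced the nonrealizable counterparts, finitary affine oriented matroids and toric pseudoarrangements, and asked whether the associated Salvetti complexes are minimal \cite[\S6.3]{DK}. Salvetti complexes have also been defined \cite{DDP} for the complexes of oriented matroids (COMs, or conditional oriented matroids) of Bandelt, Chepoi and Knauer \cite{BCK}.

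Orderings of the topes do not suffice in this generality. The orderings that give the desired strata are called {\em valid} in \cite{LP}, and some affine oriented matroids have none (Remark \ref{novalid}). Moreover, the statement of \cite[Theorem 4.15]{De} that every linear extension of a tope poset is valid is incorrect (Example \ref{four}). So even finite oriented matroids need a new argument when they are not realizable. We use no result of \cite{De}.

We prove that the Salvetti complex is minimal for
\begin{itemize}
\item every finitary affine oriented matroid, and in particular every oriented matroid, with an explicit list of cells (Theorem \ref{affine});
\item every finite COM whose cells are restrictions of a single oriented matroid, which we call an {\em envelope} (Theorem \ref{com});
\item every toric pseudoarrangement (Theorem \ref{toric}).
\end{itemize}
The first and third results answer the question of \cite{DK} for the trivial action and for the toric actions. For finite affine oriented matroids we also obtain an acyclic matching whose critical cells are counted by the Betti numbers (Theorem \ref{matching}). It is defined on a larger complex that is homotopy equivalent to the Salvetti complex. We do not obtain such a matching on the Salvetti complex itself, and we do not settle the case of COMs without an envelope. Such COMs exist (Example \ref{noenv}), which disproves the conjecture of \cite{BCK} that every COM is a fiber of an oriented matroid.

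A cell of the Salvetti complex has a `real part' and an `imaginary part'. We filter the complex by the imaginary part. To study a term of the filtration we then let the two parts change roles. This bounds the homotopy dimension of the term, and it lets us shrink the real part to a transversal without sweeping the arrangement.

Section \ref{s:com} collects the facts on COMs that we need and proves the exchange lemma. The filtration is defined in Section \ref{s:fil}. Sections \ref{s:aff}, \ref{s:env} and \ref{s:tor} treat the three classes above, and Section \ref{s:ex} contains the counterexamples.

\section{COMs and their Salvetti complexes}\label{s:com}

\subsection{Covectors.}
Our reference for oriented matroids is \cite{BLSWZ}; we identify them with their sets of covectors. For $F,G\in\{+,0,-\}^E$ we write $z(F)$ for the zero set, $S(F,G)$ for the set where the signs are opposite, $F\circ G$ for the composition, and $F\le G$ if $F\circ G=G$. Topological statements about posets refer to order complexes. We often use {\em Quillen's lemma}: an order preserving map is a homotopy equivalence if the preimages of all principal upper sets, or of all principal lower sets, are contractible.

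\begin{df}
A {\em COM} is a nonempty set $K\subseteq\{+,0,-\}^E$ such that for all $F,G\in K$:
\begin{itemize}
\item[(FS)] $F\circ(-G)\in K$;
\item[(SE)] for each $e\in S(F,G)$, some $X\in K$ has $X_e=0$ and agrees with $F\circ G$ outside $S(F,G)$.
\end{itemize}
If $E$ is infinite we also require that all $z(F)$ and $S(F,G)$ are finite and that the chains of $K$ have bounded length.
\end{df}

We recall some facts from \cite{BCK}. A COM is closed under composition. Its restrictions $K|A$ to subsets $A\subseteq E$ are COMs. So are its nonempty {\em fibers}, the subsets obtained by prescribing some coordinates. The sets $W=z(F)$ are the {\em flats}; they are closed under intersection. The poset $K_{\ge F}$ is isomorphic to the oriented matroid $K|W$, whose rank is written $\rk W$. The largest such rank is the rank of $K$. The opposite of $K$ is the poset of cells of a contractible regular CW-complex, in which $F$ has dimension $\rk z(F)$. Thus {\em subcomplexes are upper sets}, a convention that we keep throughout.

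We put $K/W:=\{F\in K\mid F|W=0\}$. A {\em sub-COM} is an upper set of $K$ that is empty or a COM. Fix a tope (a maximal element). For finite $A\subseteq E$ let $K_A$ consist of the covectors that agree with this tope outside $A$. Then $K$ is the directed union of the finite sub-COMs $K_A$, which extends the above facts to infinite $E$. We regard $K_A$ as a COM on $A$ when convenient.

\subsection{Boxes and carriers.}
A {\em box} of $K$ is a set $C=\{F\in K\mid F_e\in\sigma_e\text{ for all }e\}$, where each $\sigma_e$ is a set of consecutive entries of $(-,0,+)$. Adding $0$ to every $\sigma_e$ defines the box $\overline C$. Note that
\begin{equation}\label{comp}
X\in\overline C,\ G\in C\quad\Longrightarrow\quad X\circ G\in C.
\end{equation}

\begin{lm}\label{box}
An upper set $B\subseteq K$ is a sub-COM if and only if its intersection with every box is empty or contractible.
\end{lm}
\begin{proof}
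For necessity it is enough to show that a nonempty box $C$ of a COM is contractible. Choose $G\in C$ with minimal zero set. Let $C^\circ\subseteq C$ be the fiber of covectors that agree with $G$ wherever $\sigma_e\ne\{-,0,+\}$. For $X\in C$ the fiber $\{F\in C^\circ\mid F\ge X\}$ contains $X\circ G$, so it is contractible. By Quillen's lemma $C\simeq C^\circ$, which is contractible.

Conversely, (FS) holds in every upper set. Given $F,G\in B$, the elements of $B$ that agree with $F\circ G$ outside $S(F,G)$ form a connected poset containing $F\circ G$ and $G\circ F$. For each $e\in S(F,G)$, a path between these two passes through a covector that vanishes at $e$.
\end{proof}

The next lemma is a version of the fact that carriers are COMs \cite{BCK}.

\begin{lm}\label{carrier}
Let $B$ be a sub-COM and $P$ a box. The upper set $N_P(B)$ generated by $B\cap P$ is a sub-COM.
\end{lm}
\begin{proof}
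Since $B\cap P$ is closed under composition, it has a largest element $\varphi(G)$ below any given $G\in N_P(B)$. For a nonempty box $C$ consider $\varphi\colon N_P(B)\cap C\to B\cap P\cap\overline C$. The preimage of the upper set generated by $X$ is the box $\{G\in C\mid G\ge X\}$, which is nonempty by \eqref{comp}. So $\varphi$ is a homotopy equivalence, and Lemma \ref{box} applies.
\end{proof}

\begin{crl}\label{flag}
Let $P_1,\dots,P_m$ be boxes with $P_j\subseteq\overline{P_i}$ for $i<j$. The set $U$ of covectors that lie above an element of each $P_j$ is a sub-COM. It meets a nonempty box $C$ if and only if $\overline C$ meets every $P_j$.
\end{crl}
\begin{proof}
Given $X_j\in P_j$, the covectors $X'_j:=X_m\circ\dots\circ X_j$ lie in $P_j$ and satisfy $X'_m\le\dots\le X'_1$. If all $X_j$ are below $G$, so is $X'_1$. Hence $U=N_{P_1}(\cdots N_{P_m}(K)\cdots)$. If all $X_j$ lie in $\overline C$ and $G\in C$, then $X'_1\circ G\in U\cap C$. The converse is clear.
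\end{proof}

\subsection{The exchange lemma.}
\begin{df}
For COMs $B,U$ on the same set, let $\Sal(B,U)$ be the set of pairs $\cell{F,\tau}$ where $F\in B$ and $\tau\in U|z(F)$ has no zero entry. We put $\cell{F,\tau}\le\cell{F',\tau'}$ if $F\le F'$ and $\tau'=\tau|z(F')$. Further, let
$$D(B,U):=\{(F,G)\in B\times U\mid z(F)\cap z(G)=\emptyset\}.$$
The {\em Salvetti complex} of $K$ is $\Sal(K):=\Sal(K,K)$. From now on we assume that no coordinate vanishes on all of $K$.
\end{df}

This is the usual Salvetti complex, with the tope $F\circ\tau$ recorded by $\tau$. It is a regular CW-complex in which $\cell{F,\tau}$ is a copy of the cell $F$ of $K$. For an oriented matroid, $D(K,K)$ is the complex that Bj\"orner and Ziegler \cite{BZ} obtain from the signs of real and imaginary parts. A related symmetry is used by Delucchi and Falk \cite{DF} to model the circle action.

\begin{lm}[Exchange lemma]\label{swap}
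For finite COMs $B,U$ the maps
$$\Sal(B,U)\longleftarrow D(B,U)\longrightarrow\Sal(U,B)$$
that send $(F,G)$ to $\cell{F,G|z(F)}$ and to $\cell{G,F|z(G)}$ are homotopy equivalences. They commute with inclusions in both variables.
\end{lm}
\begin{proof}
By symmetry we consider only the first map. The preimage of the upper set generated by $\cell{F,\tau}$ is
$$\Phi=\{(F',G)\mid F'\ge F,\ G|z(F')=\tau|z(F')\}.$$
Project $\Phi$ to $B_{\ge F}$. On the preimage of the lower set generated by $F''$, the map $(F',G)\mapsto(F'',G)$ is a deformation retraction onto a nonempty fiber of $U$. Hence $\Phi\simeq B_{\ge F}$, which is contractible.
\end{proof}

\section{A filtration of the Salvetti complex}\label{s:fil}

\subsection{Envelopes and types.}
\begin{df}
An {\em envelope} of $K$ is an oriented matroid $L$ on $E$ with $L|W=K|W$ for every flat $W$ of $K$. For infinite $E$ we mean a family of oriented matroids $L|A$ of bounded rank on the finite subsets $A\subseteq E$, compatible under restriction.
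\end{df}

\begin{ex}
Every sub-COM of an oriented matroid has that oriented matroid as an envelope. This covers fibers of oriented matroids, after contracting the coordinates prescribed to be $0$. The COM cut out by hyperplanes in an open convex set has the envelope given by the normal vectors. A lopsided set, i.e., a COM in which every $K|W$ is $\{+,0,-\}^W$, has the envelope $\{+,0,-\}^E$.
\end{ex}

Fix an envelope $L$ of rank $r$ and an ordered basis $e_1,\dots,e_r$ of $L$. The finite sets $A$ below always contain this basis. In $L|A$ consider the boxes
$$P_i:=\{G\mid G_{e_1}=\dots=G_{e_{i-1}}=0,\ G_{e_i}=+\}.$$

\begin{df}
For $Z\subseteq A$, the {\em type} of $X\in L|Z$ is
$$I(X):=\{i\mid G|Z\le X\text{ for some }G\in P_i\}\subseteq\{1,\dots,r\}.$$
It does not depend on $A$. We write $I(Z)$ for the type of the zero vector on $Z$.
\end{df}

The type can only grow if we increase $X$ or restrict it to a smaller set. We have $i\in I(Z)$ exactly when $e_i$ is not spanned by $Z\cup\{e_1,\dots,e_{i-1}\}$. Therefore $\{e_i\mid i\in I(Z)\}$ is a basis of the contraction of $Z$ in $L$, and
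\begin{equation}\label{types}
|I(Z)|=r-\rk Z,\qquad I(Z)\subseteq I(X)\subseteq I(z(X))\quad\text{for }X\in L|Z.
\end{equation}

Let $\II$ be a family of subsets of $\{1,\dots,r\}$ closed under taking supersets, and put $U_\II:=\{G\in L|A\mid I(G)\in\II\}$. The family of all supersets of $I$ is denoted by $[I]$.

\begin{lm}\label{U}
$U_\II$ is a sub-COM of $L|A$. A covector $X\in L|Z$ extends to an element of $U_\II$ if and only if $I(X)\in\II$.
\end{lm}
\begin{proof}
Let $C$ be a nonempty box and $J:=\{i\mid\overline C\cap P_i\neq\emptyset\}$. By Corollary \ref{flag} and Lemma \ref{box}, $U_{[I]}\cap C$ is contractible for $I\subseteq J$ and empty otherwise. Since $U_{[I]}\cap U_{[I']}=U_{[I\cup I']}$, the nerve lemma shows that $U_\II\cap C$ is contractible if $J\in\II$. Otherwise it is empty. For the second claim take $C=\{G\mid G|Z=X\}$.
\end{proof}

For a sub-COM $B\subseteq K$ we get a subcomplex
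$$\Sal_\II(B):=\{\cell{F,\tau}\in\Sal(K)\mid F\in B,\ I(\tau)\in\II\}.$$
If $B\subseteq K_A$, then $\Sal_\II(B)=\Sal(B,U_\II)$ by Lemma \ref{U}. For $\II=\{I\mid |I|\ge r-k\}$ we write $U^k:=U_\II$ and $S_k:=\Sal_\II(K)$, so that
$$\emptyset=S_{-1}\subseteq S_0\subseteq\dots\subseteq S_r=\Sal(K).$$

\begin{rem}\label{dim}
By \eqref{types}, $S_k$ contains the $k$-skeleton of $\Sal(K)$, and $\rk z(G)\le k$ for all $G\in U^k$. So $\Sal(U^k,K_A)$ has dimension at most $k$. The exchange lemma and passage to the union over $A$ give $H_j(S_k)=0$ for $j>k$.
\end{rem}

\subsection{Homology.}
We orient $\cell{F,\tau}$ like $F$. Then
$$\partial\cell{F,\tau}=\sum_{F'\gtrdot F}[F:F']\,\cell{F',\tau|z(F')},$$
with the incidence numbers of $K$. For a flat $W$ let $\Cyc(W)$ be the group of integer combinations $\xi$ of topes of $K|W$ whose restriction to every smaller flat is zero. If $z(F)=W$, the chains $\cell{F,\xi}$ are the top-dimensional cycles of $\Sal(K_{\ge F})\cong\Sal(K|W)$. We call them {\em local cycles}. By \cite{GR,BZ} the rank of $\Cyc(W)$ is $|\mu(W)|$, where $\mu(W)$ is the M\"obius number of the lattice of flats of $K|W$.

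\begin{prop}\label{hom}
Choose a covector $F_W$ with zero set $W$ for every flat $W$. The local cycles $\cell{F_W,\xi}$ and the natural maps give isomorphisms
$$\bigoplus_{\rk W=k}\Cyc(W)\cong H_k(S_k),\qquad H_k(S_k,S_{k-1})\cong H_k(S_k)\cong H_k(\Sal(K)).$$
\end{prop}
\begin{proof}
We use induction on $k$, for all $K$ at once. Let $\rk z(F)=k$. By the statement in degree $k-1$ for $K_{\ge F}$, the inclusion of $S_{k-1}\cap\Sal(K_{\ge F})$ into $\Sal(K_{\ge F})$ is injective on $H_{k-1}$. So each cell $\cell{F,\tau}$ is congruent to a local cycle modulo $S_{k-1}$. By Remark \ref{dim} the $k$-cells generate $H_k(S_k,S_{k-1})$, and $H_k(S_k)$ injects into this group. Hence the two groups are isomorphic and are generated by local cycles.

Next we show that, up to sign, the class of $\cell{F,\xi}$ in $H_k(S_k)$ is the same for all $F$ with zero set $W$. As $K/W$ is connected, it suffices to compare two such covectors $F,F'$ that cover a common $X$. By \eqref{types}, $I(W)=I(z(X))\sqcup\{i\}$ for some $i$. Take an element of $P_i$ that vanishes on $W$ and let $G$ be its restriction to $z(X)$. Then $z(G)=W$ and $I(G)\supseteq I(W)$. So the chain $\cell{X,G\circ\xi}$ lies in $S_k$. The restriction of $G\circ\xi$ to a flat not containing $W$ is zero. Thus the boundary of this chain is $\pm\cell{F,\xi}\pm\cell{F',\xi}$.

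It follows that $\bigoplus\Cyc(W)\to H_k(S_k)$ is onto. So is $H_k(S_k)\to H_k(\Sal(K))$, by Remark \ref{dim}. It remains to see that the composite is injective. Restriction to $W$ is an order preserving map $\Sal(K)\to\Sal(K|W)$. It is an isomorphism on $\Sal(K_{\ge F_W})$. For any other flat $W'$ of rank $k$ it sends $\Sal(K_{\ge F_{W'}})$ into a subcomplex of dimension at most $\rk(W\cap W')<k$. So it recovers the summand $\Cyc(W)$.
\end{proof}

\begin{crl}\label{crit}
\textup{(1)} For every flat $W$, exactly $|\mu(W)|$ topes $\tau$ of $K|W$ have $I(\tau)=I(W)$.

\textup{(2)} If each $S_k$ is obtained from $S_{k-1}$, up to homotopy relative to $S_{k-1}$, by attaching $k$-cells, then $\Sal(K)$ is minimal.
\end{crl}
\begin{proof}
For (1) apply the proposition to $K_{\ge F_W}$. In (2) the resulting CW-complex has chain groups $H_k(S_k,S_{k-1})$. Its boundary maps vanish because $H_k(S_k)$ maps onto these groups.
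\end{proof}

\section{Affine oriented matroids}\label{s:aff}

We call a COM $K$ an {\em affine oriented matroid} if each finite restriction has the form $K|A=\{X\mid (X,+)\in M_A\}$ for an oriented matroid $M_A$ on $A\cup\{\infty\}$. All oriented matroids and all finitary affine oriented matroids of \cite{DK} are of this kind.

The topes of $M_A$ are determined by $K|A$, and they determine $M_A$. So the $M_A$ are compatible under restriction. Since no flat of $K$ spans $\infty$, the contractions $L|A:=M_A/\infty$ form an envelope. Its rank is the rank $r$ of $K$. It has the following property.
\begin{itemize}
\item[$(*)$] If $Y$ is contained in a flat of $K$ and $I\subseteq I(Y)$, then every choice of signs in $\{+,0,-\}$ on $\{e_i\mid i\in I\}$ is attained in $K/Y$.
\end{itemize}
Indeed, these $e_i$ together with $\infty$ are independent after contracting $Y$ in $M_A$.

\subsection{Transversals.}
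For $I=\{i_1<\dots<i_m\}$ put $f_j:=e_{i_j}$. Consider the boxes of $K$
$$R_j:=\{F\mid F_{f_1}=\dots=F_{f_{j-1}}=0,\ F_{f_j}=+\}\quad(1\le j\le m)$$
and $R_{m+1}:=\{F\mid F_{f_1}=\dots=F_{f_m}=0\}$. Let $Q_I$ be the sub-COM of $K$ that they define by Corollary \ref{flag}. It plays the role of a generic translate of the intersection of the hyperplanes $f_j$. Below each $F\in Q_I$ lies a chain with one element in each of the disjoint sets $R_j$, so
\begin{equation}\label{rkQ}
\rk z(F)\le r-|I|\quad\text{for }F\in Q_I.
\end{equation}
The same construction inside $K_A$ gives sub-COMs $Q_{I,A}$ with directed union $Q_I$.

\begin{lm}\label{reach}
Let $T$ be a tope of $K$. For all sufficiently large $A$ and every $G\in U_{[I]}\subseteq L|A$, some element of $Q_{I,A}$ agrees with $T$ on $z(G)$.
\end{lm}
\begin{proof}
If $T\in K_A$ and the claim holds for $A$, then it holds for all larger sets. So suppose that it fails for every $A$ with $T\in K_A$, with witnesses $G_A$. By compactness there is $G\in\{+,0,-\}^E$ that agrees, on each finite set, with $G_A$ for arbitrarily large $A$. In particular $I\subseteq I(Y)$ for all finite $Y\subseteq Z:=z(G)$.

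Let $C:=\{F\in K\mid F|Z=T|Z\}$. Choose $X\in\overline C$ so that $Y:=z(X)\cap Z$ has maximal rank. We claim that all elements of $K/Y$ agree with $X$ on $Z$. If $X'\in K/Y$ does, then clearly so do the elements of $K/Y$ above $X'$. So do those below $X'$: they lie in $\overline C$, and an additional zero in $Z$ would increase the rank. The claim follows because $K/Y$ is connected.

Thus $K/Y\subseteq\overline C$, and by $(*)$ the box $\overline C$ meets every $R_j$. Corollary \ref{flag} gives some $F\in Q_I\cap C$. Choose $A_1$ with $F\in Q_{I,A_1}$ and $T\in K_{A_1}$, and then $A\supseteq A_1$ with $G_A|A_1=G|A_1$. Now $F$ agrees with $T$ on $Z$ and outside $A_1$, hence on $z(G_A)$. This contradicts the choice of $G_A$.
\end{proof}

\begin{lm}\label{transv}
If $\II\subseteq[I]$, then $\Sal_\II(Q_I)\hookrightarrow\Sal_\II(K)$ is a homotopy equivalence.
\end{lm}
\begin{proof}
A map from $(D^n,S^{n-1})$ to $(\Sal_\II(K),\Sal_\II(Q_I))$ takes values in some pair $(\Sal_\II(K_{A_0}),\Sal_\II(Q_{I,A_0}))$. Apply Lemma \ref{reach} to the finitely many topes of $K_{A_0}$. We find $A\supseteq A_0$ such that, for $U_\II\subseteq L|A$,
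$$\Sal(U_\II,K_{A_0})\subseteq\Sal(U_\II,Q_{I,A}).$$
By the exchange lemma our map can therefore be deformed into the subspace within the pair $(\Sal_\II(K_A),\Sal_\II(Q_{I,A}))$. Whitehead's theorem gives the claim.
\end{proof}

\begin{thm}\label{affine}
The Salvetti complex of an affine oriented matroid is homotopy equivalent to a minimal CW-complex. Its $k$-cells correspond to the pairs $(W,\tau)$, where $W$ is a flat of rank $k$ and $\tau$ is one of the $|\mu(W)|$ topes of $K|W$ with $I(\tau)=I(W)$.
\end{thm}
\begin{proof}
Let $|I|=r-k$, and let $(I)$ be the family of proper supersets of $I$. Lemma \ref{transv} for $(I)$ shows that $\Sal_{[I]}(Q_I)$ is a deformation retract of
$$\Sal_{(I)}(K)\cup\Sal_{[I]}(Q_I).$$
By the same lemma for $[I]$, this union is then a deformation retract of $\Sal_{[I]}(K)$.

The complexes $\Sal_{[I]}(K)$ with $|I|=r-k$ cover $S_k$. They meet each other only inside $S_{k-1}$, and $\Sal_{[I]}(K)\cap S_{k-1}=\Sal_{(I)}(K)$. So $S_k$ deformation retracts onto the union of $S_{k-1}$ with the cells
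$$\cell{F,\tau}\quad\text{such that}\quad |I(\tau)|=r-k\ \text{ and }\ F\in Q_{I(\tau)}.$$
These have dimension at least $k$ by \eqref{types} and at most $k$ by \eqref{rkQ}. Minimality follows from Corollary \ref{crit}.

For such a cell $I(\tau)=I(z(F))$. Conversely, let $W$ be a flat of rank $k$. By $(*)$ and Corollary \ref{flag}, $Q_{I(W)}\cap K/W$ is contractible. By \eqref{rkQ} all its elements have zero set $W$, so it is a single covector. This gives the stated list.
\end{proof}

\subsection{Acyclic matchings.}
We use two standard facts \cite[Theorems 11.2 and 11.10]{Ko}. A matching is acyclic if and only if its pairs are consecutive in some linear extension. Acyclic matchings on the fibers of an order preserving map combine to an acyclic matching. The next lemma extends the collapsibility of lopsided sets \cite{CCMW}.

\begin{lm}\label{collapse}
If $B$ is a nonempty sub-COM of a finite COM $K$, then $K\setminus B$ has an acyclic matching without critical cells.
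\end{lm}
\begin{proof}
We use induction on $|E|$. Let $\delta$ delete a coordinate $e$, so that $\delta B$ is a sub-COM of $\delta K$. By the axioms, the preimage of $F\in\delta K$ is a single covector $F^s$ or a triple $F^+,F^0,F^-$, where the exponent is the sign at $e$. For $F\in\delta B$, the part of the preimage outside $B$ is empty or a pair $\{F^0,F^s\}$, which we match.

By induction $\delta K\setminus\delta B$ is partitioned into the pairs $F\lessdot G$ of an acyclic matching. Consider one such pair. If both preimages are single covectors, we match them. If the preimage of $F$ is a triple, so is that of $G$, by composition, and we match $F^s$ with $G^s$ for each $s$.

In the remaining case $F$ has a single preimage $F^s$ and $G$ has three. Here $s\neq0$: otherwise $F^0<G^0$, although $\rk z(F^0)=\rk z(F)=\rk z(G)+1=\rk z(G^0)$. We match $F^s$ with $G^s$ and $G^0$ with $G^{-s}$.

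No cycle lies over a single pair, because $F^s$ and $G^{-s}$ are incomparable for $s\ne0$. The two facts above give acyclicity.
\end{proof}

\begin{thm}\label{matching}
Let $K$ be a finite affine oriented matroid. The regular CW-complex $D(K,K)\simeq\Sal(K)$ has an acyclic matching with exactly $b_k(\Sal(K))$ critical cells of dimension $k$, for every $k$.
\end{thm}
\begin{proof}
Here we take $M_E$ itself as the envelope, with a basis that starts with $e_1=\infty$. Then $K=P_1$. Put $V^k:=U^k\cap K$. These sub-COMs increase from $V^{-1}=\emptyset$ to $K$. We have $1\in I(W)$ for each flat $W$ of $K$. So by Lemma \ref{U} a covector of $K|W$ extends to $V^k$ if and only if it extends to $U^k$, and this is always so for $\rk W\le k$. As in the previous proof, each flat of rank $k$ is the zero set of exactly one element of $V^k$.

For a tope $\tau$ of $K|W$ let $V^k_\tau$ be the fiber of its extensions in $V^k$. Consider the subcomplexes
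$$D(V^{k-1},V^{k-1})\subseteq D(V^k,V^{k-1})\subseteq D(V^k,V^k).$$
Project the first difference to its second coordinate and the second difference to its first coordinate. In both cases the preimage of a covector with zero set $W$ is the disjoint union of the posets $V^k_\tau\setminus V^{k-1}_\tau$ over the topes $\tau$ of $K|W$.

If $V^{k-1}_\tau\ne\emptyset$, Lemma \ref{collapse} matches this poset completely. We have $V^{k-1}_\tau=\emptyset$ exactly when $\rk W=k$ and $I(\tau)=I(W)$, which occurs only in the second difference. Then we apply the lemma with $B$ a single tope, and one critical cell of dimension $k$ remains. By Corollary \ref{crit}(1) and Proposition \ref{hom}, there are $b_k$ such cells.
\end{proof}

\section{COMs with an envelope}\label{s:env}

A general COM has no transversals like the $Q_I$. We replace them by a planar sweep in degree $2$ and by an algebraic argument in higher degrees.

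\subsection{Strata.}
Let $W$ be a flat, and let $T\in\{+,-\}^E$ restrict to a tope on every flat. In the spirit of \cite{De}, we call
$$\Sigma(W,T):=\{\cell{F,T|z(F)}\mid F\in K/W\}$$
a {\em stratum}. Let $\overline\Sigma$ be the subcomplex generated by a stratum $\Sigma$, and $\partial\Sigma:=\overline\Sigma\setminus\Sigma$.

\begin{lm}\label{stratum}
If $\rk W=k$, then $(\overline\Sigma,\partial\Sigma)\simeq(D^k,S^{k-1})$. Suppose that $\Lambda\cong\ZZ^m$ permutes $E$, acts freely on $K$, fixes $W$ pointwise and preserves $\Sigma$. Then $(\overline\Sigma,\partial\Sigma)/\Lambda\simeq(D^k,S^{k-1})\times(S^1)^m$.
\end{lm}
\begin{proof}
The poset $\overline\Sigma$ is isomorphic to the sub-COM $N_{K/W}(K)$. Under restriction to $W$, the preimage of a principal upper set of $K|W$ is a nonempty fiber of this sub-COM. So restriction is a homotopy equivalence from $(\overline\Sigma,\partial\Sigma)$ to the pair $(K|W,(K|W)\setminus\{0\})$, which is a ball with its boundary. This map is $\Lambda$-invariant. Together with the classifying map $\overline\Sigma/\Lambda\to(S^1)^m$ it gives the second equivalence, as one sees on the $\Lambda$-covers.
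\end{proof}

For the rest of the section $K$ is finite and has an envelope $L$. We discard the elements that lie in no flat. We may also add elements to $L$, giving them the constant sign $+$ on $K$. Adding coloops, we assume $r\ge3$. We then add $r$ elements in general position, by lexicographic extensions \cite[\S7.2]{BLSWZ}, and take them as the basis $e_1,\dots,e_r$.

\begin{lm}\label{two}
Up to homotopy, $S_2$ is obtained from $S_1$ by attaching $2$-cells.
\end{lm}
\begin{proof}
Let $\tau$ be a tope on a flat $Z$. Suppose $G\in P_i$ and $G|Z\le\tau$, and put $Y:=z(G)\cap Z$. The set $Y\cup\{e_1,\dots,e_{i-1}\}$ does not span $L$. By general position, $e_1,\dots,e_i$ are therefore independent modulo $Y$. So for each $j\le i$ some $G'\in P_j$ agrees with $\tau$ on $Y$, and $G\circ G'\in P_j$ extends $\tau$. Consequently $|I(\tau)|\ge j$ if and only if $\tau$ extends to $P_j$.

Now $P_{r-2}$ is an open hemisphere of an oriented matroid of rank $3$, and $P_{r-1}$ is half of its boundary circle. The original elements give pseudolines in this hemisphere, any two of which coincide or cross. We draw them as a wiring diagram (\cite{Go}, \cite[Chapter 6]{BLSWZ}), with $P_{r-1}$ at the far left and with distinct crossing points at distinct abscissae. A cell $\cell{F,\tau}$ lies in $S_2$ if and only if $\tau$ is a region of the wires in $z(F)$. It lies in $S_1$ if and only if this region is unbounded to the left.

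For a cell of $S_2\setminus S_1$ the region has a unique leftmost point $v$. The wires of $z(F)$ through $v$ form a flat $W$ of rank $2$, and $\sigma:=\tau|W$ is a wedge that opens to the right. For every $F'\in K/W$ the wires of $z(F')$ through $v$ are exactly those of $W$. So the cells with given $(W,\sigma)$ form a stratum $\Sigma(W,T)$, where $T$ comes from a region of the whole diagram inside $\sigma$ with vertex $v$.

For a cell of $\partial\Sigma$ at most one of its wires passes through $v$, so its region extends to the left of $v$. We can therefore attach the strata to $S_1$ by increasing abscissa of $v$. By Lemma \ref{stratum} each contributes one $2$-cell.
\end{proof}

\subsection{Higher degrees.}
Let $R:=\ZZ[\pi_1\Sal(K)]$ and fix $k$. For a sub-COM $B$ let $C(B)$ be the cellular chain complex of the preimage of $(\Sal(B,U^k),\Sal(B,U^{k-1}))$ in the universal cover of $\Sal(K)$. Put $\Pi(B):=H_k(C(B))$. The first step is a standard argument from \cite{Wa}.

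\begin{lm}\label{proj}
For sub-COMs $B_0\subseteq B$, the homology of $C(B)/C(B_0)$ is a projective module $P$ concentrated in degree $k$, and $\Pi(B)\cong\Pi(B_0)\oplus P$.
\end{lm}
\begin{proof}
The quotient is a complex of free modules that vanishes below degree $k$. By the exchange lemma it is chain homotopy equivalent to the complex of chains, with coefficients in $R$, of
$$\big(\Sal(U^k,B),\ \Sal(U^{k-1},B)\cup\Sal(U^k,B_0)\big).$$
This complex vanishes above degree $k$. So the quotient is a free resolution of its $k$-th homology $P$, and $\operatorname{Ext}^1_R(P,-)=0$. The same applies to the pairs $\emptyset\subseteq B_0$ and $\emptyset\subseteq B$. We obtain an exact sequence $0\to\Pi(B_0)\to\Pi(B)\to P\to0$, which splits.
\end{proof}

\begin{lm}\label{free}
For every sub-COM $B$ the module $\Pi(B)$ is free of finite rank.
\end{lm}
\begin{proof}
We use induction on $|B|$. Let $F$ be a minimal element of $B$.

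Suppose first that $B=K_{\ge F}$. Identify $B$ with $L|W$, where $W=z(F)$, and let $Q\subseteq B$ be the sub-COM $U^k|W$. For $G\in U^k$ the set $z(G)\cap W$ has rank at most $k$. By \eqref{types} and Lemma \ref{U}, every tope on this set extends to $Q$. Hence $\Sal(U^j,Q)=\Sal(U^j,B)$ for $j\le k$, and the exchange lemma gives $\Pi(B)\cong\Pi(Q)$. The cells of $Q$ have dimension at most $k$. So $C(Q)$ is a free module concentrated in degree $k$.

Otherwise there are $G\in B$ and $e$ with, say, $F_e=+$ and $G_e\ne+$. Put
$$B':=\{X\in B\mid X_e=+\},\qquad B'':=N_{\{X\mid X_e\ne+\}}(B),\qquad B_0:=B'\cap B''.$$
These are sub-COMs with $B=B'\cup B''$, an amalgam as in \cite{BCK}. Since $G\notin B'$ and $F\notin B''$, the modules $\Pi(B')$, $\Pi(B'')$, $\Pi(B_0)$ are free by induction, say of ranks $a,b,c$. By Lemma \ref{proj}, $\Pi(B_0)$ is a summand of $\Pi(B')$. Tensoring with $\ZZ$ gives $c\le a$.

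We have $C(B)/C(B')=C(B'')/C(B_0)$. With $P$ the homology of this complex,
$$\Pi(B)\cong R^a\oplus P\cong R^{a-c}\oplus\big(\Pi(B_0)\oplus P\big)\cong R^{a-c}\oplus\Pi(B'')\cong R^{a+b-c}.$$
\end{proof}

\begin{thm}\label{com}
If a finite COM $K$ has an envelope, then $\Sal(K)$ is homotopy equivalent to a minimal CW-complex, with $\sum_{\rk W=k}|\mu(W)|$ cells of dimension $k$.
\end{thm}
\begin{proof}
By Remark \ref{dim}, $S_1$ is connected and homotopy equivalent to a graph, hence to a wedge of circles. Lemma \ref{two} treats $S_2$.

Let $k\ge3$. Then $S_{k-1}$ contains the $(k-1)$-skeleton of $\Sal(K)$. So it has the same fundamental group as $\Sal(K)$, and the pair $(S_k,S_{k-1})$ is $(k-1)$-connected. By the Hurewicz theorem $\pi_k(S_k,S_{k-1})\cong\Pi(K)$, which is free by Lemma \ref{free}. Attach $k$-cells to $S_{k-1}$ along a basis. The resulting complex maps to $S_k$ inducing isomorphisms on $\pi_1$ and on the homology of universal covers. This map is therefore a homotopy equivalence.

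By Proposition \ref{hom} we have used $b_k(\Sal(K))=\sum_{\rk W=k}|\mu(W)|$ cells in each dimension $k$.
\end{proof}

\section{Toric pseudoarrangements}\label{s:tor}

Let $K$ be a simple affine oriented matroid of rank $r$. Let $\Gamma\cong\ZZ^r$ permute $E$ and preserve $K$, acting freely on $K$ with finitely many orbits. Assume that the action is {\em sliding}: if $\gamma e\ne e$, then no covector vanishes on both $e$ and $\gamma e$. Following \cite{DK}, we call these data a {\em toric pseudoarrangement}. Its Salvetti complex is $\Sal(K)/\Gamma$. Although $K$ need not be realizable, it has a realizable envelope.

\begin{lm}\label{char}
There are linear forms $\chi_e$ on $V:=\Gamma\otimes\RR$, integral on $\Gamma$ and with $\chi_{\gamma e}=\chi_e$, that realize an envelope of $K$. The stabilizer of $e$ is $\Gamma\cap\ker\chi_e$.
\end{lm}
\begin{proof}
The COM $K|\Gamma e$ has rank one, so it is a tree with edge set $\Gamma e$. It is a path, because its finite restrictions are affine oriented matroids. The stabilizer of $e$ acts freely on $K/\{e\}$, which is contractible of dimension at most $r-1$. So it has infinite index in $\Gamma$. Hence the path is a line, on which the abelian group $\Gamma$ acts by translations. Let $\chi_e(\gamma)$ be the translation length of $\gamma$, measured towards the positive side of $e$. Then $\chi_{\gamma e}=\chi_e$, the stabilizer is as stated, and $F_e=0$ implies $(\gamma F)_e=\sgn\chi_e(\gamma)$.

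Every flat lies in a flat $W$ of rank $r$. By (SE), such a $W$ is the zero set of a unique covector $F$. An element of $\Gamma$ that fixes $W$ pointwise fixes $F$ and is trivial. So the forms $\chi_e$, $e\in W$, realize an oriented matroid of rank $r$. As they are integral, each of its covectors has the form $(\gamma F)|W$ and thus belongs to $K|W$. An inclusion between the covector sets of two oriented matroids of the same rank is an equality.
\end{proof}

We can now combine the strategy of \cite{dAD} with the nearest points used in \cite{LP}.

\begin{thm}\label{toric}
The Salvetti complex of a toric pseudoarrangement is minimal. Its Poincar\'e polynomial is
$$\sum_W|\mu(W)|\,t^{\rk W}(1+t)^{r-\rk W},$$
where $W$ runs over representatives of the orbits of flats.
\end{thm}
\begin{proof}
{\em The strata.} There are finitely many subspaces $V_W:=\bigcap_{e\in W}\ker\chi_e$. Fix an inner product on $V$, and a point $b$ whose orthogonal projections $b_W\in V_W$ are distinct for distinct subspaces. Let $G_W$ be the sign vector of $b_W$. If $F\in K/W$, the zero set of $G_W|z(F)$ is exactly $W$.

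For a cell $\cell{F,\tau}$ let $p$ be the point nearest to $b$ in the closed cone of $V$ defined by $\tau$. Call $|p-b|$ the {\em height} of the cell. Put $W:=\{e\in z(F)\mid\chi_e(p)=0\}$ and $\sigma:=\tau|W$. The cones of $\tau$ and $\sigma$ agree near $p$. Hence $p=b_W$, and $b_W$ is also the nearest point of the cone of $\sigma$. Call a tope of $K|W$ {\em critical} if it has this last property. The cells with given $W$ and given critical $\sigma$ are the $\cell{F,(G_W\circ\sigma)|z(F)}$ with $F\in K/W$. They form a stratum $\Sigma$.

The cone of a cell of $\partial\Sigma$ contains $b_W$. If $b_W$ were its nearest point, we would get $b_W=b_{W'}$ for a flat $W'\subsetneq W$. So the cells of $\partial\Sigma$ have smaller height. Thus the height defines a finite $\Gamma$-invariant filtration of $\Sal(K)$, in which each step $Y\subseteq Y'$ attaches disjoint strata.

Since the action is sliding, the stabilizer of $\Sigma$ fixes $W$ pointwise. It is therefore $\Gamma\cap V_W\cong\ZZ^{r-k}$, where $k=\rk W$. By Lemma \ref{stratum}, each orbit of strata contributes $(D^k,S^{k-1})\times(S^1)^{r-k}$ to the quotient. Both the cells and the relative homology of this pair are counted by $t^k(1+t)^{r-k}$.

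{\em The critical topes.} Let $c(W)$ be their number. The same stratification gives a model of $\Sal(K|W)$ with $c(W')$ cells of dimension $\rk W'$ for each flat $W'\subseteq W$. Comparing Euler characteristics with Proposition \ref{hom}, we get $c(W)=|\mu(W)|$ by induction on the rank. So this model is minimal. Consequently, for each critical $\sigma$ there is $\xi\in\Cyc(W)$ such that $\xi-\sigma$ involves no critical tope.

{\em The homology.} Orient the cells of $K$ invariantly and consider
$$\cell{F,(G_W\circ\sigma)|z(F)}\longmapsto\cell{F,(G_W\circ\xi)|z(F)},\qquad F\in K/W.$$
The additional terms on the right have smaller height, because their cones contain $b_W$ but not as the nearest point. The restriction of $G_W\circ\xi$ to a flat not containing $W$ is zero. So the formula defines a chain map that is a section of $C_*(Y\cup\Sigma)\to C_*(Y\cup\Sigma,Y)$. It commutes with the stabilizer of $\Sigma$, so it extends equivariantly over the orbit of $\Sigma$. Hence all connecting maps of the pairs $(Y'/\Gamma,Y/\Gamma)$ vanish, and the Betti numbers equal the numbers of cells.
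\end{proof}

\section{Counterexamples}\label{s:ex}

Given a total order of the topes, let $\mathcal J(C)$ be the set of flats that meet $S(C,C')$ for every tope $C'$ preceding $C$. The stratifications of \cite{De,LP} require every $\mathcal J(C)$ to have a least element. According to \cite[Theorem 4.15]{De}, this holds for all linear extensions of the tope poset of a central arrangement.

\begin{ex}\label{four}
In $\RR^3$ take the planes $H_0\colon z=0$, $H_1\colon x=0$, $H_2\colon y=0$ and $H_3\colon x+y=z$, with base chamber $\{z>0,\ x<0,\ y<0\}$. Name each chamber by the planes that separate it from the base chamber. There is no chamber $\{3\}$, so a linear extension can begin with
$$\emptyset,\quad\{2\},\quad\{2,3\},\quad\{1\},\quad\{1,2\},\quad C=\{1,3\}.$$
A flat lies in $\mathcal J(C)$ exactly when it contains $3$ and meets $\{1,2\}$. So $\mathcal J(C)$ has the two minimal elements $H_1\cap H_3$ and $H_2\cap H_3$. This list is the beginning of the lexicographic order of \cite[Section 5]{De} for the ordering $H_0,H_1,H_3,H_2$, which has the cut property required there.
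\end{ex}

\begin{rem}\label{novalid}
Richter-Gebert \cite{RG} constructed a uniform oriented matroid of rank $4$ with an element that supports no facet of a simplicial tope. Take this element as $\infty$, and let $C$ be the last tope of the affine oriented matroid in any total order. If $W\in\mathcal J(C)$, then $C$ is the only affine tope with its signs on $W$. All its facets are then supported by $W\cup\{\infty\}$, and $|W|\le3$. So $C$ is simplicial with a facet on $\infty$, which is impossible. Hence $\mathcal J(C)=\emptyset$, and no order is valid.
\end{rem}

The last example shows that the hypothesis of Theorem \ref{com} is a real restriction. It uses an obstruction to amalgamation of the kind known from sticky matroids \cite{PT}.

\begin{ex}\label{noenv}
Let $Y=\ell_1\cup\ell_2\cup\ell_3$ consist of three pairs of vectors in $\RR^3$, any three vectors independent, such that the three planes spanned by the pairs contain a common vector $v\neq0$. Write $\varepsilon_i$ for the unit vectors. Let $M_1$ be realized in $\RR^5$ by $Y$ and the pairs $\{\varepsilon_4,\varepsilon_4+v\}$ and $\{\varepsilon_5,\varepsilon_5+v\}$. For $M_2$, perturb $\ell_3$ slightly so that its plane misses $v$, and add a new pair $m=\{\varepsilon_4,\varepsilon_4+v\}$. The ground sets $E_1,E_2$ meet in $Y$, and $M_1|Y=M_2|Y$. Choose $F_i\in M_i$ with zero set $Y$, and let $F$ be their union.

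Let $K_1$ consist of the covectors of $M_1$ extended by $F$ to $E_1\cup E_2$, and define $K_2$ likewise. Then $K:=K_1\cup K_2$ satisfies (FS). For (SE), let $G\in K_1$ and $G'\in K_2$, and assume by symmetry that $e\in E_1$. Eliminating $e$ between $G$ and $F\circ G'$ in $K_1$ gives the required covector. So $K$ is a COM, and $E_1$, $E_2$ are flats.

Suppose that $K$ has an envelope. In it, one of the two pairs added in $M_1$, say $m'$, satisfies $\rk(Y\cup m\cup m')=5$. Submodularity gives, in turn,
\begin{align*}
\rk(\ell_i\cup m\cup m')&\le\rk(\ell_i\cup m)+\rk(\ell_i\cup m')-2=4\qquad(i=1,2),\\
\rk(m\cup m')&\le\rk(\ell_1\cup m\cup m')+\rk(\ell_2\cup m\cup m')-5\le3,\\
\rk(\ell_3\cup m\cup m')&\le\rk(\ell_3\cup m')+\rk(m\cup m')-2\le4,\\
\rk(\ell_3\cup m)&\le\rk(\ell_3\cup m\cup m')+\rk(Y\cup m)-5\le3.
\end{align*}
But $\rk(\ell_3\cup m)=4$ in $M_2$. So $K$ has no envelope. In particular it is not a fiber of an oriented matroid.
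\end{ex}

\begin{qu}
Is the Salvetti complex of every finite COM minimal? For an arbitrary oriented matroid, does a matching as in Theorem \ref{matching} exist on the Salvetti complex itself?
\end{qu}

\end{document}
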